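\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sN}{\mathsf N}
\newcommand{\sub}{\mathsf s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\ev}{ev}
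\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Critical schemes, test arcs, and the failure of classical freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schur index of the Argyres--Douglas theory $\mathcal D_p(G)$ has been conjectured to be the Hilbert series of the arc space of the critical scheme of a twisted period. We prove that this is false for every simply-laced $G$ of rank at least three and every $p>h$ coprime to the Coxeter number $h$. Equivalently, none of the corresponding boundary admissible affine vertex algebras is classically free. For $\mathfrak{sl}_N$ with $N\ge4$, the same holds for every $p\ge6$ coprime to $N$, however large $N$ is. The counterexamples known previously in this family are of type A with $p=4$, and rest on a machine computation. Our proof uses a general obstruction to classical freeness at noncritical level, given by a $2\times2$ determinant of residues along an arc. The twisted period equation shows that this determinant is nonzero.
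\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

The arc space of an affine scheme is cut out by its defining equations and their derivatives. When the scheme comes from a vertex algebra, these are symbols of null vectors, and one may ask whether they generate the symbols of all null vectors. If they do, the vertex algebra is called \emph{classically free} \cite{vEH}, and its character is the Hilbert series of an arc space. Kang, Lawrie, and Song conjectured this property for the simply-laced affine vertex algebras at boundary admissible level \cite{KLS1,KLS2}. We show that it fails throughout most of this family, for one common reason.

Let $\g$ be a simply-laced simple Lie algebra with Coxeter number $h$, and let $p\ge2$ be coprime to $h$. Up to scale, there is one invariant polynomial $P$ of degree $p+1$ whose Cartan restriction is a twisted period \cite{FS}. In types A and D, it is the coefficient of $s^{p+1}$ in $\det(1-sM)^{p/h}$ \cite{Kang}. Write $I_P$ for the ideal generated by its first derivatives, and put
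\[
R_P=\C[\g]/I_P,\qquad \Crit(P)=\Spec R_P,\qquad L=L_{-h+h/p}(\g).
\]
Arakawa and Yan proved that $R_P$ is the $C_2$-algebra of the simple affine vertex algebra $L$ \cite{AY}. Li's filtration \cite{Li} therefore gives a surjection
\begin{equation}\label{eq:comparison}
J_\infty(R_P)\longrightarrow\gr L
\end{equation}
from the coordinate ring of the arc space of $\Crit(P)$. Classical freeness means that this map is injective.

\begin{theorem}[Theorem~\ref{thm:obstruction} and Propositions~\ref{prop:arc} and~\ref{prop:nonzero}]\label{thm:A}
Let $\g$ be simply-laced of rank at least three, and let $p>h$ be coprime to $h$. Then $L_{-h+h/p}(\g)$ is not classically free.
\end{theorem}

For each such $\g$, this covers all but finitely many boundary admissible levels. In type A, the bound on $p$ can be made independent of the rank.

\begin{theorem}[Theorem~\ref{thm:A} and Proposition~\ref{prop:typeA}]\label{thm:B}
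Let $N\ge4$, and let $p\ge5$ be coprime to $N$. If $p=5$, assume that $N\equiv\pm1\pmod 5$. Then $L_{-N+N/p}(\mathfrak{sl}_N)$ is not classically free.
\end{theorem}

Under the correspondence of \cite{Beem}, $L$ is the vertex algebra assigned to the Argyres--Douglas theory $\mathcal D_p(G)$ \cite{SXY}. Its normalized character \cite{KW} is the Schur index
\[
I_{\mathrm{Schur}}(q)=\prod_{n\ge1}\Big(\frac{1-q^{pn}}{1-q^n}\Big)^{\dim\g}.
\]
The index conjecture left open in \cite{Kang} identifies this series with the Hilbert series of $J_\infty(R_P)$, in which intrinsic and jet degrees are added.

\begin{corollary}[Lemma~\ref{lem:translation}]\label{cor:index}
Under the hypotheses of Theorem~\ref{thm:A} or~\ref{thm:B}, the series
\[
\HS_{q,q}\big(J_\infty(R_P)\big)-I_{\mathrm{Schur}}(q)
\]
has nonnegative coefficients, and all but finitely many of them are positive.
\end{corollary}

The Macdonald index specializes to the Schur index. Hence no filtration of $J_\infty(R_P)$ reproduces the Macdonald index in these cases either.

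Both theorems follow from one obstruction, Theorem~\ref{thm:obstruction}, which applies to any quotient of an affine vertex algebra at noncritical level $k$. Consider an invariant polynomial which vanishes on the dense stratum of the associated scheme but not on the whole scheme, and an arc which leaves that stratum at $\tau=0$. Two residues are attached to the polynomial. One comes from its first quantum correction, which has a simple pole along the arc with coefficient proportional to $k+h$. The other comes from a polar deformation of the arc inside the scheme. For two such polynomials, classical freeness forces the determinant of the four residues to vanish. On $\Crit(P)$, we apply this to the derivatives of $P$ with respect to the basic invariants. If all the determinants vanished, the twisted period equation would give an ideal of height $\rank\g-1$ with only $\rank\g-2$ generators.

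The closest earlier results are due to Arakawa and Dai. They proved classical freeness for $\mathfrak{sl}_2$ at all boundary admissible levels \cite{AD1}. They then found the first counterexamples to the conjecture of Kang, Lawrie, and Song, namely $\mathfrak{sl}_N$ with $N\ge3$ odd and $p=4$ \cite{AD2}. Their proof rests on an exact rank computation in weight $45/2$ of the Bershadsky--Polyakov algebra. The cases treated here are disjoint from theirs, and our argument neither uses nor recovers their result. Outside the affine family, a vertex algebra of four-dimensional origin which is not classically free was exhibited in \cite{Super}.

Several ingredients of the obstruction have known sources. Equation~\eqref{eq:BV} is the Batalin--Vilkovisky identity for coisotropic intersections \cite{BF,BG}, written for a hypersurface and a singular ideal. The factor $k+h$ is the familiar one in the first differential on invariants away from the critical level; compare \cite{FT}. The projector in equation~\eqref{eq:projector} comes from Kashiwara's lemma for $D$-modules. The passage to small $p$ in type A uses a form of the complementation of partitions proposed in \cite{BMSSS} and carried out for critical schemes in \cite{AD2}. We prove each of these statements in the form needed.

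Section~\ref{sec:prelim} sets up arc algebras and the subprincipal symbol, and Section~\ref{sec:obstruction} proves the obstruction. Section~\ref{sec:arc} constructs the arc on $\Crit(P)$, and Section~\ref{sec:nonzero} shows that the obstruction is nonzero on it. Section~\ref{sec:typeA} treats $\mathfrak{sl}_N$ with $p<N$. Section~\ref{sec:discussion} lists the cases that we do not decide.

\section{Arc algebras and subprincipal symbols}\label{sec:prelim}

We identify $\g$ with $\g^*$ by the invariant form $\ip{\cdot}{\cdot}$ for which roots have squared length two. We write $G$ for the adjoint group, $\h$ for a Cartan subalgebra, $W$ for the Weyl group, and $\Phi^+$ for the positive roots. Table~\ref{tab:notation} lists the other symbols that recur.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\\midrule
$A,\ \partial,\ \{\cdot,\cdot\}$ & Functions on arcs in $\g$; translation; bracket of negative modes\\
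$\fj,\ J$ & An ideal of $\C[\g]$; the differential ideal of $A$ that it generates\\
$\sub$ & Subprincipal symbol (Lemma~\ref{lem:sub})\\
$\ell,\ u_j,\ d_j$ & Rank of $\g$; basic invariants; their degrees\\
$\rho_j$ & The invariant $\partial P/\partial u_j$\\
$\partial_x$ & Directional derivative along $x$\\
$\sigma_j,\ \sigma'_j$ & The two residues along a test arc\\\bottomrule
\end{tabular}
\caption{Recurring notation.}\label{tab:notation}
\end{table}

\subsection{Arcs and the affine vertex algebra}

Let $\mathfrak u=t^{-1}\g[t^{-1}]$, and write $y_n=yt^n$. The symmetric algebra $A=S(\mathfrak u)$ is the coordinate ring of $\g[[t]]$, with $y_{-1-l}$ the function $\sum_iM_it^i\mapsto\ip y{M_l}$. This generator has intrinsic degree $1$ and jet degree $l$, and the sum of the two degrees is the weight. The part of jet degree zero is $\C[\g]$. We equip $A$ with the derivation and Poisson bracket
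\[
\partial y_{-n}=n\,y_{-n-1},\qquad \{y_{-m},y'_{-n}\}=[y,y']_{-m-n}.
\]
The bracket raises the jet degree by one, and $\partial$ is a derivation of it.

The universal affine vertex algebra $V^k(\g)$ is $U(\mathfrak u)$ as a left $\mathfrak u$-module. In each weight, Li's filtration is the PBW filtration reindexed, so $\gr V^k(\g)=A$. Assume that $k\ne-h$, and let $\sN\subset V^k(\g)$ be a $\widehat\g$-submodule. By the Sugawara construction, $\sN$ is graded and stable under translation. The $C_2$-algebra of $V^k(\g)/\sN$ is $\C[\g]/\fj$, where $\fj=\gr\sN\cap\C[\g]$ is a homogeneous $G$-stable ideal. Let $J\subset A$ be the differential ideal generated by $\fj$. Then $A/J=J_\infty(\C[\g]/\fj)$ and $J\subseteq\gr\sN$, and classical freeness is the equality
\begin{equation}\label{eq:free}
\gr\sN=J.
\end{equation}

The following lemma deduces Corollary~\ref{cor:index} from the two theorems.

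\begin{lemma}\label{lem:translation}
If $(\gr\sN)/J$ is nonzero in weight $w>0$, it is nonzero in every larger weight.
\end{lemma}

\begin{proof}
Let $L_1$ be the derivation with $L_1y_{-n}=ny_{-n+1}$ for $n\ge2$ and $L_1y_{-1}=0$. Together with $\partial$ and the weight operator, it spans a copy of $\mathfrak{sl}_2$. It kills $\C[\g]$, so it preserves $J$. A nonzero vector $v\in A/J$ of weight $w>0$ with $\partial v=0$ would have $L_1^{2w}v\ne0$ in weight $-w$, which is impossible. Thus $\partial$ is injective in positive weights.
\end{proof}

\subsection{The potential}

Choose homogeneous basic invariants $u_1,\dots,u_\ell$ of degrees $2=d_1<d_2\le\dots\le d_\ell=h$, with $u_1=\frac12\ip MM$. We use the same letter for an invariant and its restriction to $\h$. Then
\begin{equation}\label{eq:grad}
\nabla P=\sum_j\rho_j\nabla u_j,\qquad \rho_j=\frac{\partial P}{\partial u_j},\qquad \deg\rho_j=p+1-d_j .
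\end{equation}
We use three known facts about $P$. The first is its defining equation on $\h$,
\begin{equation}\label{eq:TP}
(\Hess P)\,\xi=\frac ph\,\mathcal B_x(\xi,\nabla P),\qquad
\mathcal B_x(\xi,\eta)=\sum_{\beta\in\Phi^+}\frac{\beta(\xi)\beta(\eta)}{\beta(x)}\,\beta .
\end{equation}
The second is that $\fj=I_P$ for the maximal ideal of $V^{-h+h/p}(\g)$ \cite[Theorem~1]{AY}. The third is that every point of $\Crit(P)$ is nilpotent \cite{Arakawa,AY}; in types A and D, this is also \cite[Theorem~1.2]{Kang}.

Substituting equation~\eqref{eq:grad} in equation~\eqref{eq:TP} gives, for every polynomial vector field $\xi$ on $\h$,
\begin{equation}\label{eq:GM}
\sum_j(\partial_\xi\rho_j)\nabla u_j=\sum_l\rho_l\,X_l(\xi),\qquad
X_l(\xi)=\frac ph\,\mathcal B_x(\xi,\nabla u_l)-(\Hess u_l)\,\xi .
\end{equation}
Each $X_l(\xi)$ is polynomial, because $\beta$ divides $\beta(\nabla u_l)$. The map $X_l$ is $\C[\h]$-linear and $W$-equivariant. The identity $\sum_{\beta>0}\beta(\xi)\beta=h\xi$ and Euler's identity give
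\begin{equation}\label{eq:X}
X_1(\xi)=(p-1)\,\xi,\qquad \ip x{X_l(\xi)}=(p+1-d_l)\,\partial_\xi u_l .
\end{equation}

\subsection{The subprincipal symbol}

Let $(e_i)$ be an orthonormal basis of $\g$, and write $\partial_i=\partial_{e_i}$. For $x\in\g$, define an operator on $\C[\g]=S(\g)$ by
\[
D_x=k\,\partial_x+\frac12\sum_{i,j}[[x,e_i],e_j]\,\partial_i\partial_j .
\]
Let $\iota_x$ be the $\C[\g]$-linear map from the part of $A$ of jet degree one to $\C[\g]$ given by $\iota_xy_{-2}=[x,y]_{-1}$. It sends the part of $J$ of jet degree one into $\fj$, since $\fj$ is $G$-stable.

\begin{lemma}\label{lem:sub}
Assume equation~\eqref{eq:free}. There is a linear map $\sub:J\to A/J$, raising the jet degree by one, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\sub(cf)=c\,\sub(f)+\frac12\{c,f\}$ for $c\in A$ and $f\in J$.
\item $\sub(\partial f)=\partial\,\sub(f)$ for $f\in J$.
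\item $\iota_x\sub(f)\equiv-D_xf\pmod\fj$ for $f\in\fj$ and $x\in\g$.
\end{enumerate}
For every localization $A'$ of $A$, it extends uniquely to a map $JA'\to A'/JA'$ satisfying (i) and (ii).
\end{lemma}

\begin{proof}
Let $\sym:A\to U(\mathfrak u)$ be the symmetrization map. Let $f\in J$ be bihomogeneous of intrinsic degree $d$. There is $v\in\sN$ of the same weight with
\[
v=\sym(f+f_1+f_2+\cdots),\qquad \deg f_i=d-i .
\]
Two choices of $v$ give elements $f_1$ whose difference lies in $\gr\sN=J$. Put $\sub(f)=f_1\bmod J$.

The product $\sym(c)\sym(f)$ equals $\sym(cf+\frac12\{c,f\})$ up to terms of lower degree. Since $\sym(c)\,v\in\sN$, this gives (i). Translation commutes with $\sym$, which gives (ii).

For (iii), commute $x_1$ to the right in $x_1y_{-1}^d|0\rangle$. The result has PBW degree at most $d-1$, and its symbol in that degree is
\[
dk\ip xy\,y^{d-1}+\binom d2[[x,y],y]\,y^{d-2}=D_x(y^d).
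\]
Powers span $S^d(\g)$, so $x_1\sym(f)$ has symbol $D_xf$ in degree $d-1$. In the same degree, $x_1\sym(f_1)$ has symbol $\iota_xf_1$, and the remaining terms of $x_1v$ have lower degree. Since $x_1v\in\sN$, we obtain $D_xf+\iota_xf_1\in\fj$.

On a localization, (i) forces $\sub(f/c)=c^{-1}\sub(f)+\frac12\{c^{-1},f\}$. By (i) and the Leibniz rule, this expression is unchanged modulo $JA'$ when $(f,c)$ is replaced by $(c'f,c'c)$. It is therefore well defined, since $A$ is a domain. The Leibniz rule also gives (i) and (ii) for the extension.
\end{proof}

\subsection{Two identities for invariant polynomials}

\begin{lemma}\label{lem:invariants}
Let $a\in\C[\g]^G$.
\begin{enumerate}[label=(\roman*)]
\item For $c\in\C[\g]$ and $x\in\g$,
\[
D_x(ca)=a\,D_xc+(k+h)\,c\,\partial_xa-\tfrac12\,\iota_x\{c,a\}.
\]
\item For $l\ge0$, the derivation $\{\partial^la,\cdot\}$ preserves $J$. It kills $\partial^{l'}a'$ for all $l'\ge0$ and $a'\in\C[\g]^G$.
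\end{enumerate}
\end{lemma}

\begin{proof}
(i) Invariance gives $\sum_j[w,e_j]\,\partial_ja=0$ for all $w\in\g$. Take $w=[x,e_i]$, apply $\partial_i$, and sum over $i$. Since $\sum_i\ip{[[x,e_i],e_j]}{e_i}=-\tr(\ad e_j\ad x)=-2h\ip x{e_j}$, we find
\[
\sum_{i,j}[[x,e_i],e_j]\,\partial_i\partial_ja=2h\,\partial_xa .
\]
Thus $D_xa=(k+h)\partial_xa$. At $M\in\g$, the cross term in $D_x(ca)$ is
\[
\tfrac12\ip{[[x,\nabla c],\nabla a]}M+\tfrac12\ip{[[x,\nabla a],\nabla c]}M .
\]
The first summand vanishes because $[\nabla a,M]=0$. By the Jacobi identity, the second then equals $-\frac12\ip{[x,[\nabla c,\nabla a]]}M=-\frac12\iota_x\{c,a\}$.

(ii) Write $t^{-l-1}\nabla a(M(t))=w_-+w_+$ as the sum of its polar and regular parts. The differential of $\partial^la/l!$ at $M(t)$ is $w_-\in\mathfrak u$, so its Hamiltonian vector field is the regular part of $[M,w_-]$. Since $\nabla a(M)$ commutes with $M$, we have $[M,w_-]=[w_+,M]$. The derivation is thus an infinitesimal conjugation by $w_+\in\g\otimes A[[t]]$. For $f\in\C[\g]$, it sends $f(M(t))$ to an $A[[t]]$-linear combination of the series $(e_i\cdot f)(M(t))$. Both assertions follow.
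\end{proof}

\section{The residue obstruction}\label{sec:obstruction}

In this section, $k\ne-h$ and $\sN$ are arbitrary, and $Z=\Spec\C[\g]/\fj$. For a finite-dimensional local $\C$-algebra $S$, put
\[
\widetilde S=S[[\tau]]\oplus\epsilon\big(S((\tau))/S[[\tau]]\big),\qquad \epsilon^2=0 .
\]
This is a local ring with derivation $d/d\tau$.

\begin{definition}\label{def:test}
A \emph{test arc} on $Z$ is a point $M(\tau)+\epsilon Y(\tau)\in Z(\widetilde S)$, together with an element $\mu\in\g$ such that
\begin{equation}\label{eq:flow}
\tau\,\frac{dM}{d\tau}=[M,\mu].
\end{equation}
\end{definition}

A test arc defines a homomorphism of differential algebras $\widetilde\ev:A\to\widetilde S$ which kills $J$. Let $\ev:A\to S[[\tau]]$ be its reduction modulo $\epsilon$. Both maps extend to the localization $A'$ of $A$ at the elements whose image is a unit.

\begin{definition}\label{def:adapted}
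A finite family of invariants $a_i\in\C[\g]^G$ is \emph{adapted} to the test arc if the following conditions hold.
\begin{enumerate}[label=(T\arabic*)]
\item There is $\gamma\in\C[\g]$, with $\ev\gamma$ invertible in $S((\tau))$, such that $\gamma a_i\in\fj$ for all $i$.
\item There are $\zeta\in A$ and $\nu\ge1$, with $\ev\zeta\in S^\times\tau$, such that $\zeta^\nu a_i\in JA'$ for all $i$.
\item There are $\sigma'_i\in S$ such that $\widetilde\ev(a_i)=\epsilon\,\sigma'_i/\tau$.
\end{enumerate}
We then put $\sigma_i=\ev(\partial_\mu a_i)$.
\end{definition}

By equation~\eqref{eq:flow}, $\tau\,d\sigma_i/d\tau=\ip{[\nabla a_i(M),\mu]}\mu=0$. Hence $\sigma_i\in S$.

\begin{theorem}\label{thm:obstruction}
Let $k\ne-h$, and suppose that $V^k(\g)/\sN$ is classically free. For every test arc on $Z$ and every adapted pair $a_1,a_2$,
\[
\sigma_1\sigma'_2-\sigma_2\sigma'_1=0\qquad\text{in }S .
\]
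\end{theorem}

We first compute the pole of $\sub(a_i)$ along the arc. We then replace $a_i$ by an element $b_i$ with $\zeta b_i\in JA'$, and compute $\sub(\zeta b_1b_2)$ in two ways.

\subsection{The pole of the subprincipal symbol}

Let $\fa\subset A'$ be the differential ideal generated by $a_1,a_2$. By (T3), $\ev\fa=0$ and $\widetilde\ev(\fa^2)=0$. By (T1), $\fa\subset JA'[\gamma^{-1}]$, so Lemma~\ref{lem:sub} defines $\ev\sub(f)\in S((\tau))$ for every $f\in\fa$.

If $\omega\in A$ has jet degree one, equation~\eqref{eq:flow} gives $\ev(\iota_\mu\omega)=\tau\ev\omega$. Apply this to $\sub(\gamma a_i)$ and to $\{\gamma,a_i\}$. Lemmas~\ref{lem:sub}(iii) and~\ref{lem:invariants}(i) give
\[
\tau\ev\sub(\gamma a_i)=-\ev D_\mu(\gamma a_i)=-(k+h)\,\sigma_i\ev\gamma+\frac\tau2\ev\{\gamma,a_i\}.
\]
On the other hand, $\sub(\gamma a_i)=\gamma\,\sub(a_i)+\frac12\{\gamma,a_i\}$. The bracket terms cancel, and we obtain
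\begin{equation}\label{eq:pole}
\ev\sub(a_i)=-(k+h)\,\frac{\sigma_i}\tau .
\end{equation}

\subsection{Lowering the order of torsion}

The element $\partial\zeta$ is a unit of $A'$. The derivation $\delta=(\partial\zeta)^{-1}\partial$ preserves $JA'$ and $\fa$, and $\delta\zeta=1$. Put
\begin{equation}\label{eq:projector}
b_i=\sum_{j=0}^{\nu-1}\frac1{j!}\,\delta^j(\zeta^ja_i)\in\fa .
\end{equation}
The operator identity $\zeta\delta^j=\delta^j\zeta-j\delta^{j-1}$ makes the sum for $\zeta b_i$ telescope. By (T2),
\[
\zeta b_i=\frac1{(\nu-1)!}\,\delta^{\nu-1}(\zeta^\nu a_i)\in JA' .
\]
Choose $z_i\in A'$ representing $\sub(\zeta b_i)-\frac12\{\zeta,b_i\}$. After $\gamma$ is inverted, $z_i$ represents $\zeta\,\sub(b_i)$.

There are two maps $\fa\to S((\tau))/S[[\tau]]$ to consider: the $\epsilon$-component of $\widetilde\ev$, and the polar part of $\ev\circ\,\sub$. Both commute with translation. Both are $A'$-linear; for the second, this holds because the bracket in Lemma~\ref{lem:sub}(i) lies in $A'$ and so has no pole. Both send $a_i$ to a simple pole, by (T3) and equation~\eqref{eq:pole}. They therefore kill the differential ideal generated by $\zeta a_i$, which contains $b_i-a_i$. Writing $\ev\zeta=c\tau$ with $c\in S^\times$, we conclude that
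\begin{equation}\label{eq:values}
\widetilde\ev(b_i)=\epsilon\,\frac{\sigma'_i}\tau,\qquad \ev z_i\equiv-c\,(k+h)\,\sigma_i\pmod\tau .
\end{equation}

\subsection{The divided Koszul syzygy}

Apply Lemma~\ref{lem:sub}(i) to both sides of $b_1(\zeta b_2)=b_2(\zeta b_1)$. Modulo $JA'$,
\[
b_1\,\sub(\zeta b_2)+\tfrac12\{b_1,\zeta b_2\}\equiv b_2\,\sub(\zeta b_1)+\tfrac12\{b_2,\zeta b_1\}.
\]
Expanding the brackets gives
\begin{equation}\label{eq:BV}
b_1z_2-b_2z_1\equiv b_1\{b_2,\zeta\}-b_2\{b_1,\zeta\}+\zeta\{b_2,b_1\}\pmod{JA'}.
\end{equation}

We claim that the right side lies in $JA'+\fa^2$. Write $b_i=\sum_fc_{if}f$, where $f$ runs over finitely many of the elements $\partial^la_1,\partial^la_2$, and $c_{if}\in A'$. By Lemma~\ref{lem:invariants}(ii), the derivation
\[
T_i=\sum_fc_{if}\{f,\cdot\}
\]
preserves $JA'$ and kills every $f$. For all $w\in A'$,
\[
\{b_i,w\}=T_iw+\sum_ff\{c_{if},w\}\equiv T_iw\pmod\fa .
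\]
Using the equality for $\{b_2,b_1\}$, and then the congruence for $\{b_1,c_{2f}\}$, we find
\[
\{b_2,b_1\}\equiv T_2b_1-\sum_ff\,T_1c_{2f}=T_2b_1-T_1b_2\pmod{\fa^2}.
\]
Modulo $\fa^2$, the right side of equation~\eqref{eq:BV} is therefore $T_2(\zeta b_1)-T_1(\zeta b_2)$. This lies in $JA'$, which proves the claim.

It follows that $\widetilde\ev(b_1z_2-b_2z_1)=0$. By equation~\eqref{eq:values}, this says that
\[
c\,(k+h)\,\frac{\sigma_1\sigma'_2-\sigma_2\sigma'_1}{\tau}\in S[[\tau]] .
\]
Since $c\,(k+h)$ is a unit, Theorem~\ref{thm:obstruction} follows. \qed

\section{A test arc on the critical scheme}\label{sec:arc}

In this section and the next, $\ell\ge3$, $p>h$, and $\fj=I_P$. All the $\rho_j$ have positive degree. A common zero of them in $\h$ is critical, hence nilpotent, hence zero. They thus form a regular sequence in $\C[\h]$, and
\[
S=\C[\h]/I,\qquad I=(\rho_1,\dots,\rho_\ell),
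\]
is a finite-dimensional local algebra.

Let $\theta=\sum_im_i\alpha_i$ be the highest root. Fix a simple root $\alpha=\alpha_{i_0}$ whose coefficient $m=m_{i_0}$ is the smallest of the $m_i$. Let $\mu$ be the corresponding fundamental coweight, and let $H=\ker\alpha\subset\h$. Choose negative simple root vectors $f_i$, and let $x\in\h\otimes S$ be the tautological element.

\begin{proposition}\label{prop:arc}
There is a polynomial vector field $\xi$ on $\h$ such that
\begin{equation}\label{eq:arc}
M(\tau)=x+\sum_{i\ne i_0}f_i+\tau f_{i_0},\qquad Y(\tau)=\frac{\xi(x)}\tau,
\end{equation}
together with $\mu$, is a test arc on $\Crit(P)$. The invariants $\rho_1,\dots,\rho_\ell$ are adapted to it, with
\[
\sigma_j=\partial_\mu\rho_j,\qquad \sigma'_j=\partial_\xi\rho_j .
\]
\end{proposition}

The gradient of $u_\ell$ supplies the functions $\gamma$ and $\zeta$, and a relation among the gradients on $H$ supplies $\xi$.

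\subsection{The gradient of the top invariant}

Let $\mathfrak n_-$ be the span of the negative root vectors. For $M\in\h\oplus\mathfrak n_-$, let $\phi_i$ be the coefficient of $f_i$.

\begin{lemma}\label{lem:top}
There are root vectors $e_\theta,f_\theta$ with $\ip{e_\theta}{f_\theta}=1$ for which the following statements hold, where $\gamma_0=\ip{\nabla u_\ell}{e_\theta}$.
\begin{enumerate}[label=(\roman*)]
\item On $\mathfrak n_-$, one has $\nabla u_\ell=\prod_i\phi_i^{m_i}\,f_\theta$.
\item On $\h\oplus\bigoplus_i\C f_i$, one has $\gamma_0=\prod_i\phi_i^{m_i}$.
\item For $0\le l<m$, some power of $\partial^l\gamma_0$ multiplies every $\rho_j$ into $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\nabla u_\ell$ has degree $h-1$ and is equivariant for the maximal torus. A monomial of degree $h-1$ on $\mathfrak n_-$ has a weight of height at least $h-1$, which is the height of $\theta$. It can occur in $\nabla u_\ell$ only if this weight is $\theta$ and all its factors are simple root coordinates. This proves (i) up to a scalar. The scalar is nonzero because the $\nabla u_j$ are linearly independent at regular elements \cite{Kostant}, and we absorb it into $f_\theta$. In (ii), a monomial of weight $\theta$ already needs $h-1$ factors $\phi_i$, so no coordinate on $\h$ can occur.

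For (iii), it suffices to show that $\partial^l\gamma_0$ lies in every prime $\mathfrak q\supseteq J$ at which some $\rho_j$ is nonzero in $(A/J)_{\mathfrak q}$. Let $F$ be the residue field of such a prime, and let $M(t)\in\g\otimes F[[t]]$ be the corresponding arc. Then $M(0)$ is not regular. Otherwise the $\nabla u_j$ would be independent at $\mathfrak q$, and equation~\eqref{eq:grad} would make every $\rho_j$ vanish in the local ring.

The arc $M(t)$ is nilpotent. By the Jacobson--Morozov theorem over $F((t))$, it is conjugate into $\mathfrak n_-$ under the split group $G(F((t)))$. By the Iwasawa decomposition, the conjugating element can be taken in $G(F[[t]])$. After this conjugation, some $\phi_i(t)$ vanishes at $t=0$, because $M(0)$ is not regular. Part (i) gives $\nabla u_\ell(M(t))=O(t^m)$, and this condition is invariant under $G(F[[t]])$. Hence $\partial^l\gamma_0\in\mathfrak q$ for $l<m$.
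\end{proof}

\subsection{The polar direction}

The next lemma reflects the freeness of the restricted Coxeter arrangement, due to Orlik, Solomon, and Terao \cite{OST}.

\begin{lemma}\label{lem:relation}
The gradients $\nabla u_1,\dots,\nabla u_{\ell-1}$ are linearly independent at the generic point of $H$. There are homogeneous $c_1,\dots,c_\ell\in\C[\h]$, with $c_\ell=1$, such that $\sum_jc_j\nabla u_j$ vanishes on $H$.
\end{lemma}

\begin{proof}
The subspace $\{\phi_{i_0}=0\}$ of $\mathfrak n_-$ is the nilradical of a minimal parabolic subalgebra, so it contains a subregular nilpotent $e$. At such an element, the $\nabla u_j$ span a space of dimension $\ell-1$ \cite[\S8.3]{Slodowy}. Since $\nabla u_\ell(e)=0$ by Lemma~\ref{lem:top}(i), the other gradients are independent at $e$. They remain independent at $y+e$ for generic $y\in H$, and this element is conjugate to $y$.

Apart from $\alpha$, there are $2(h-2)$ positive roots not orthogonal to $\alpha$. They are paired by the $A_2$ subsystems containing $\alpha$, and two distinct positive roots cut out the same hyperplane of $H$ exactly when they are paired. The roots therefore cut out
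\[
|\Phi^+|-(h-1)=\sum_{j<\ell}(d_j-1)
\]
distinct hyperplanes of $H$. Let $Q$ be the product of their equations. Each $\nabla u_j$ restricts to a vector field on $H$ tangent to all of them, so $Q$ divides the determinant of any $\ell-1$ of these fields. By degree, the determinant of the first $\ell-1$ is a nonzero constant times $Q$. Cramer's rule gives the $c_j$ on $H$, and we lift them to $\h$.
\end{proof}

Define a polynomial vector field and a polynomial on $\h$ by
\[
\xi=\frac1\alpha\sum_jc_j\nabla u_j,\qquad \Gamma=\partial_\xi\rho_\ell .
\]

\begin{lemma}\label{lem:xi}
One has $\partial_\xi\rho_j\equiv c_j\Gamma\pmod I$ for all $j$, and
\begin{equation}\label{eq:link}
\alpha\Gamma\equiv(p-1)\rho_1\pmod{(\rho_2,\dots,\rho_\ell)} .
\end{equation}
The annihilator of $\Gamma$ in $S$ is $\alpha S$.
\end{lemma}

\begin{proof}
The $W$-invariant polynomial vector fields are freely generated by the $\nabla u_j$ \cite{Solomon}. Applying this to the fields $X_l(\nabla u_i)$, we can write
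\[
\alpha X_l(\xi)=\sum_ic_iX_l(\nabla u_i)=\sum_jE_{jl}\nabla u_j,\qquad E_{jl}\in\C[\h].
\]
Equation~\eqref{eq:GM} becomes $\alpha\,\partial_\xi\rho_j=\sum_lE_{jl}\rho_l$.

Each column $(E_{jl})_j$ is a relation among the gradients on $H$. By Lemma~\ref{lem:relation}, $E_{jl}-c_jE_{\ell l}$ is divisible by $\alpha$. Hence
\[
\partial_\xi\rho_j-c_j\Gamma=\sum_l\frac{E_{jl}-c_jE_{\ell l}}\alpha\,\rho_l\in I .
\]
Equation~\eqref{eq:X} gives $E_{\ell1}=p-1$, which proves equation~\eqref{eq:link}.

In $\C[\h]/(\rho_2,\dots,\rho_\ell)$, the element $\alpha\Gamma$ is thus a nonzerodivisor with quotient $S$. In particular, $\Gamma$ is a nonzerodivisor there, so $f\Gamma\in(\alpha\Gamma)$ if and only if $f\in(\alpha)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:arc}}

Let $\mathfrak l$ be the centralizer of $\mu$, and let $W_\mu$ be its Weyl group. Choose homogeneous basic invariants $v_1=\ip\mu\cdot,v_2,\dots,v_\ell$ of $\mathfrak l$, and put $K_{bj}=\partial u_j/\partial v_b$. On $\mathfrak l$,
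\begin{equation}\label{eq:Levi}
\nabla u_j=\sum_bK_{bj}\nabla v_b .
\end{equation}
Since $\alpha$ is not a root of $\mathfrak l$, the $\nabla v_b$ are independent at the generic point of $H$. Lemma~\ref{lem:relation} therefore gives
\begin{equation}\label{eq:Kc}
\sum_jK_{bj}c_j\in(\alpha)\qquad\text{for all }b .
\end{equation}

On $\h\oplus\mathfrak n_-$, an invariant polynomial depends only on the component in $\h$. For the point in equation~\eqref{eq:arc}, it follows that
\[
\rho_j(M+\epsilon Y)=\epsilon\,\frac{\partial_\xi\rho_j}\tau=\epsilon\,\frac{c_j\Gamma}\tau,\qquad (\partial_\mu\rho_j)(M)=\partial_\mu\rho_j(x).
\]
Since $M(0)\in\mathfrak l\otimes S$, equations~\eqref{eq:grad} and~\eqref{eq:Levi} give
\[
\nabla P(M+\epsilon Y)=\frac\epsilon\tau\sum_b\Gamma\Big(\sum_jK_{bj}(x)\,c_j\Big)\nabla v_b(M(0)).
\]
This vanishes by equation~\eqref{eq:Kc}, because $\alpha\Gamma=0$ in $S$. Also $[M,\mu]=\tau f_{i_0}$. We thus have a test arc, and (T3) holds.

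Lemma~\ref{lem:top}(ii) gives $\ev\gamma_0=\tau^m$. By Lemma~\ref{lem:top}(iii), (T1) holds with $\gamma$ a power of $\gamma_0$, since $J\cap\C[\g]=\fj$. By the same lemma, (T2) holds with $\zeta=\partial^{m-1}\gamma_0$. \qed

\section{Nonvanishing of the obstruction}\label{sec:nonzero}

We now choose $\alpha$ so that $\mathfrak l$ is the Levi subalgebra in Table~\ref{tab:Levi}. In each case, $m$ is the smallest coefficient of the highest root, as required in Section~\ref{sec:arc}.

\begin{proposition}\label{prop:nonzero}
For the test arc of Proposition~\ref{prop:arc}, there is an index $j$ with $\sigma_j\sigma'_\ell-\sigma_\ell\sigma'_j\ne0$.
\end{proposition}

Together with Theorem~\ref{thm:obstruction}, this proves Theorem~\ref{thm:A}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcclc}
\toprule
$\g$ & $[\mathfrak l,\mathfrak l]$ & $m$ & Invariant $u$ & $\deg\partial_\mu u$\\\midrule
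$A_{N-1}$, $N\ge4$ & $A_1+A_{N-3}$ & $1$ & $\sum_ix_i^3$ & $2$\\
$D_n$, $n\ge4$ & $D_{n-1}$ & $1$ & $x_1\cdots x_n$ & $n-1$\\
$E_6$ & $D_5$ & $1$ & $\tr_{27}(x^5)$ & $4$\\
$E_7$ & $E_6$ & $1$ & $\tr_{56}(x^6)$ & $5$\\
$E_8$ & $D_7$ & $2$ & $\tr_{248}(x^8)$ & $7$\\\bottomrule
\end{tabular}
\caption{The Levi subalgebras and the invariants used in Lemma~\ref{lem:Levi}.}\label{tab:Levi}
\end{table}

\subsection{A second generator of the Levi invariants}

Let $\fm_\mu$ be the augmentation ideal of $\C[\h]^{W_\mu}$. The following lemma is the only step that depends on the type, and it is where the rank must be at least three.

\begin{lemma}\label{lem:Levi}
The invariant $u$ in Table~\ref{tab:Levi} has degree $d\ge3$, and $\partial_\mu u\notin\fm_\mu^2+\sum_j\C u_j$.
\end{lemma}

\begin{proof}
In type A, $\partial_\mu u=3(x_1^2+x_2^2)-\frac6N\sum_ix_i^2$. For $N\ge4$, the quadratics $(x_1+x_2)^2$, $x_1^2+x_2^2$, and $\sum_ix_i^2$ are linearly independent on $\h$. The first and third span the quadratic part of $\fm_\mu^2+\sum_j\C u_j$.

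In type D, $\partial_\mu u=x_2\cdots x_n$. After setting $x_1=0$, the $W$-invariants and the elements of $\fm_\mu^2$ of degree $n-1$ are even in every variable, whereas $\partial_\mu u$ is not.

In type E, $\g$ has no basic invariant of degree $d-1$. It is therefore enough to show that $\partial_\mu u$ restricts to an indecomposable invariant of $[\mathfrak l,\mathfrak l]$. We indicate eigenvalues of $\mu$ by subscripts, and write $s_j=\sum_ix_i^j$.

For $E_6$, we have $27=1_{4/3}+16_{1/3}+10_{-2/3}$. Since $\tr_{16}(x^4)=3s_2^2-2s_4$ and $\tr_{10}(x^4)=2s_4$, the restriction is $5s_2^2-10s_4$.

For $E_7$, we have $56=1_{3/2}+27_{1/2}+\overline{27}_{-1/2}+1_{-3/2}$. The restriction is $6\tr_{27}(x^5)$. It is nonzero by the preceding case, and $E_6$ has no decomposable invariant of degree five.

For $E_8$, the roots with $\beta(\mu)=\pm1$ restrict to the weights of the two half-spin representations of $D_7$. Those with $\beta(\mu)=\pm2$ restrict to the vector weights, whose seventh powers cancel. The restriction is $16\tr_{64}(x^7)$, a nonzero multiple of $x_1\cdots x_7$.
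\end{proof}

\subsection{Proof of Proposition~\ref{prop:nonzero}}

Suppose that all the determinants vanish. By Lemma~\ref{lem:xi}, they are the elements $\Gamma(\sigma_j-c_j\sigma_\ell)$ of $S$, and the annihilator of $\Gamma$ is $\alpha S$. Let $\bar I$ be the image of $I$ in $\C[H]$, and let $\fm$ be the ideal of the origin of $H$. We then have
\begin{equation}\label{eq:assume}
(\partial_\mu\rho_j-c_j\,\partial_\mu\rho_\ell)|_H\in\bar I\qquad\text{for all }j .
\end{equation}

The field $X_l(\mu)$ is $W_\mu$-invariant, so $X_l(\mu)=\sum_b\Psi_{bl}\nabla v_b$ with $\Psi_{bl}\in\C[\h]^{W_\mu}$. Equations~\eqref{eq:GM} and~\eqref{eq:Levi} give $\sum_l\Psi_{bl}\rho_l=\sum_jK_{bj}\partial_\mu\rho_j$. By equation~\eqref{eq:Kc}, the restriction of this identity to $H$ is
\begin{equation}\label{eq:restricted}
\sum_l\Psi_{bl}\,\rho_l=\sum_jK_{bj}\,(\partial_\mu\rho_j-c_j\,\partial_\mu\rho_\ell).
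\end{equation}

By Lemma~\ref{lem:Levi}, there is a linear functional $\lambda$ on $\fm_\mu$, supported in degree $d-1$, which kills $\fm_\mu^2$ and every $u_j$, but not $\partial_\mu u$. The operator $\partial_\mu$ sends decomposable $W$-invariants into $\fm_\mu^2$. Hence $\lambda(\partial_\mu u_l)\ne0$ for some $l$ with $d_l=d$. Applying $\lambda$ to $u_j$ and to the second identity in equation~\eqref{eq:X} gives
\[
\sum_b\lambda(v_b)K_{bj}(0)=0,\qquad (d-1)\sum_b\lambda(v_b)\Psi_{bl}(0)=(p+1-d_l)\,\lambda(\partial_\mu u_l).
\]
Multiply equation~\eqref{eq:restricted} by $\lambda(v_b)$ and sum over $b$. By equation~\eqref{eq:assume}, the right side lies in $\fm\bar I$. Since $p+1-d\ne0$, we obtain
\[
\sum_{l:\,d_l=d}\lambda(\partial_\mu u_l)\,\rho_l\in\fm\bar I .
\]
This is a nontrivial linear relation among $\rho_2,\dots,\rho_\ell$ in $\bar I/\fm\bar I$, because $d\ge3$. These elements generate $\bar I$, by equation~\eqref{eq:link}. By Nakayama's lemma, $\bar I$ is generated by $\ell-2$ elements. But its zero set is the origin of the $(\ell-1)$-dimensional space $H$, which contradicts Krull's height theorem. \qed

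\subsection{The smallest example}

Take $\g=\mathfrak{sl}_4$ and $p=5$, and write $\det(z-M)=z^4+\delta_2z^2+\delta_3z+\delta_4$. Up to scale,
\[
P=\delta_2\delta_4+\tfrac12\delta_3^2-\tfrac18\delta_2^3 .
\]
With $(u_1,u_2,u_3)=(-\delta_2,\delta_3,\delta_4)$, we have $\rho_3=\delta_2$ and $\rho_2=\delta_3$, and $S$ is the coinvariant algebra of $\mathfrak S_4$. Here $H=\{x_2=x_3\}$, $c_2=x_2$, and $\mu=\frac12(1,1,-1,-1)$. Modulo $\delta_2$, we find on $H$
\[
\partial_\mu\rho_2-c_2\,\partial_\mu\rho_3\equiv-(x_1^2+x_2^2)+x_2(x_1+x_2)=x_1(x_2-x_1).
\]
This is not a multiple of $\delta_2|_H=-(x_1^2+2x_1x_2+3x_2^2)$. So equation~\eqref{eq:assume} fails, and $L_{-16/5}(\mathfrak{sl}_4)$ is not classically free.

\section{Type A with \texorpdfstring{$p<N$}{p<N}}\label{sec:typeA}

Let $N=ap+r$ be coprime to $p$, with $a\ge1$ and $0<r<p$. Write $Z_N=\Crit(P)\subset\mathfrak{sl}_N$, keeping $p$ fixed as the size of the matrices varies.

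\begin{proposition}\label{prop:typeA}
If $r\ge4$ or $p-r\ge4$, then $L_{-N+N/p}(\mathfrak{sl}_N)$ is not classically free.
\end{proposition}

The hypothesis always holds for $p\ge6$, since $r$ is coprime to $p$. For $p=5$, it holds when $r=1$ or $4$. Thus the proposition and Theorem~\ref{thm:A} imply Theorem~\ref{thm:B}.

Choose $n\in\{r,p-r\}$ with $n\ge4$. Then $n<p$ is coprime to $p$, so Sections~\ref{sec:arc} and~\ref{sec:nonzero} apply to $\mathfrak{sl}_n$. The symbols $\rho_j,\sigma_j,\sigma'_j$ will refer to that algebra. We transport its test arc to $Z_N$.

\subsection{The invariants}

Let $\chi_M(z)=\det(z-M)$. We expand fractional powers at $z=\infty$, and denote the polynomial part by $(\cdot)_+$. By \cite[Section~4]{Kang}, the scheme $Z_N$ is defined by the entries of $B_M(M)$, where
\[
B_M=(\chi_M^{p/N})_+ ,
\]
and its closed points are the matrices with $M^p=0$.

For monic polynomials of positive degree over a $\C$-algebra, write $\chi\sim\psi$ if the ratio of $\chi^{1/\deg\chi}$ and $\psi^{1/\deg\psi}$ is $1+O(z^{-p-1})$. This equivalence relation has two properties, the second of which follows by taking logarithms.
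\begin{enumerate}[label=(\alph*)]
\item One has $\chi\sim(\chi^{p/\deg\chi})_+$. If $\chi\sim\psi$ and $\deg\psi\le p$, then $\psi=(\chi^{\deg\psi/\deg\chi})_+$.
\item If $\chi=B^a\psi$ or $\chi\psi=B^{a+1}$, then $\chi\sim B$ if and only if $\psi\sim B$.
\end{enumerate}
Regard $\rho_j$ as a function of the characteristic polynomial, and define invariants of $\mathfrak{sl}_N$ by
\[
\widehat\rho_j(M)=\rho_j\big((\chi_M^{n/N})_+\big).
\]

\begin{lemma}\label{lem:open}
Each $\widehat\rho_j$ vanishes in the local ring $\mathcal O$ of $Z_N$ at a point of Jordan type $[p^a,r]$.
\end{lemma}

\begin{proof}
Put $B=B_M$. Letting $z$ act by $M$ makes $\mathcal O^N$ a module over $\mathcal O[z]/(B)$. Lift the generators of the $a$ blocks of size $p$. By Nakayama's lemma, they generate a free $\mathcal O[z]/(B)$-submodule whose quotient is cyclic and $\mathcal O$-free of rank $r$. This quotient is $\mathcal O[z]/(f)$ for a monic divisor $f$ of $B$, and $\chi_M=B^af$.

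Put $\psi=f$ if $n=r$, and $\psi=B/f$ if $n=p-r$. By (a) and (b), $\psi=(\chi_M^{n/N})_+$ and $B=(\psi^{p/n})_+$. Since $\psi$ divides $B$, the companion matrix of $\psi$ is an $\mathcal O$-point of $Z_n$. It is regular, so equation~\eqref{eq:grad} gives $\rho_j(\psi)=0$.
\end{proof}

\subsection{Transporting the arc}

Let $M$ be a point of $Z_n$ over a $\C$-algebra $\mathcal O$. Put $B=B_M$, and let $C_B$ be its companion matrix. If $n=r$, define
\[
\widehat M=M\oplus C_B^{\oplus a}.
\]

If $n=p-r$, let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. Restrict to the open subscheme of $Z_n$ on which $\mathbf e_1,M\mathbf e_1,\mathbf e_3,M\mathbf e_3,\dots,M^{n-3}\mathbf e_3$ is a basis. It contains the arc in equation~\eqref{eq:arc}, whose subdiagonal entries are $1,\tau,1,\dots,1$. Put $\Lambda=\mathcal O[z]/(B)$ and
\[
\mathcal K(M)=\{(q_1,q_2)\in\Lambda^2:\ q_1(M)\mathbf e_1+q_2(M)\mathbf e_3=0\}.
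\]
This module projects isomorphically onto the span of the monomials $(z^i,0)$ with $2\le i<p$ and $(0,z^i)$ with $n-2\le i<p$. We use the resulting basis, which consists of two families, and define
\[
\widehat M=z|_{\mathcal K(M)}\oplus C_B^{\oplus(a-1)}.
\]

In the first case $\chi_{\widehat M}=B^a\chi_M$, and in the second $\chi_{\widehat M}\chi_M=B^{a+1}$. Thus $\chi_{\widehat M}\sim B\sim\chi_M$. In particular, $\widehat M$ is traceless, $B_{\widehat M}=B$, and $B(\widehat M)=0$. So $M\mapsto\widehat M$ is a morphism to $Z_N$, and by (a),
\begin{equation}\label{eq:pullback}
\widehat\rho_j(\widehat M)=\rho_j(M).
\end{equation}

\begin{lemma}\label{lem:transport}
The image of the arc in equation~\eqref{eq:arc} is a test arc on $Z_N$, for a suitable $\widehat\mu\in\mathfrak{sl}_N$. The $\widehat\rho_j$ satisfy (T3) with the same $\sigma'_j$, and
\[
\ev(\partial_{\widehat\mu}\widehat\rho_j)=\pm\frac nN\,\sigma_j ,
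\]
where the sign is $+$ for $n=r$ and $-$ for $n=p-r$.
\end{lemma}

\begin{proof}
Condition (T3) follows from equation~\eqref{eq:pullback}. Let $\pi$ be the projection onto the last $n-2$ coordinates. Then $M(\tau)=\tau^\pi M(1)\tau^{-\pi}$, and $\mu$ is the traceless part of $-\pi$. The image of $\pi$ is invariant under $M(\tau)$, with characteristic polynomial $\psi=\prod_{i\ge3}(z-x_i)$.

There is likewise a coordinate projection $\widehat\pi$ with
\begin{equation}\label{eq:conj}
\widehat M(\tau)=\tau^{\widehat\pi}\,\widehat M(1)\,\tau^{-\widehat\pi}.
\end{equation}
For $n=r$, extend $\pi$ by zero. For $n=p-r$, project onto the second family of basis vectors, and use $\mathcal K(\tau^\pi M\tau^{-\pi})=\mathrm{diag}(1,\tau)\,\mathcal K(M)$. Along the arc, that family spans $0\oplus\psi\Lambda$. So the image of $\widehat\pi$ is invariant in both cases, with characteristic polynomial $\widehat\psi=\psi$ or $\widehat\psi=B/\psi$, respectively. Let $\widehat\mu$ be the traceless part of $-\widehat\pi$. Then equation~\eqref{eq:flow} holds.

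Write $\chi,\widehat\chi$ for the characteristic polynomials along the two arcs, and use primes for $z$-derivatives. Block triangularity gives
\[
\partial_\mu\log\chi=\frac{\psi'}\psi-\frac{\deg\psi}n\,\frac{\chi'}\chi,\qquad
\partial_{\widehat\mu}\log\widehat\chi=\frac{\widehat\psi'}{\widehat\psi}-\frac{\deg\widehat\psi}N\,\frac{\widehat\chi'}{\widehat\chi}.
\]
The series $\chi'/(n\chi)$, $\widehat\chi'/(N\widehat\chi)$, and $B'/(pB)$ agree up to $O(z^{-p-2})$. Hence $\partial_{\widehat\mu}\log\widehat\chi=\pm\partial_\mu\log\chi+O(z^{-p-2})$. Multiply by $\frac nN\widehat\chi^{n/N}$ and take polynomial parts. Since $n<p$, the result is
\[
\partial_{\widehat\mu}(\widehat\chi^{n/N})_+=\pm\frac nN\,\partial_\mu\chi .
\]
The chain rule completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:typeA}}

It remains to verify (T1) and (T2). Let $M_0\in Z_N(\C)$ be the reduction of $\widehat M(0)$ modulo the maximal ideal of $S$. We find a neighborhood of $M_0$ and a polynomial $\zeta$, with $\ev\zeta\in S^\times\tau$, such that every point of the neighborhood with $\zeta\ne0$ has Jordan type $[p^a,r]$.

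If $n=r$, then $M_0$ has type $[p^a,r-2,2]$. Take the neighborhood $\rank M^{p-1}\ge a$. A point of it has type $[p^a,r]$ as soon as $\rank M^{r-1}>a(p-r+1)$. Let $\zeta$ be the minor of $M^{r-1}$ formed from the $(r,1)$ entry of the first block and an invertible minor of size $p-r+1$ in each block $C_B^{r-1}$. Along the arc, that entry is $\tau$, and the other factors lie in $S^\times$.

If $n=p-r$, then $M_0$ has type $[p^{a-1},p-2,r+2]$. Take the neighborhood $\dim\ker M\le a+1$. A point of it has type $[p^a,r]$ as soon as $\rank M^{p-1}\ge a$. Modulo the maximal ideal of $S$, the operator $z^{p-1}$ vanishes on $\mathcal K(M(0))$. It does not vanish on $\mathcal K(M(1))$, which contains $(-z^2,1)$. By equation~\eqref{eq:conj}, some entry of $z^{p-1}$ on $\mathcal K(M(\tau))$ therefore lies in $S^\times\tau$. Let $\zeta$ be the $a\times a$ minor of $M^{p-1}$ formed from this entry and an invertible entry of each block $C_B^{p-1}$.

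In both cases, Lemma~\ref{lem:open} shows that the support of $\widehat\rho_j$ near $M_0$ lies in $\{\zeta=0\}$. Hence there are $\nu\ge1$ and a polynomial $w$, with $w(M_0)\ne0$, such that $w\zeta^\nu\widehat\rho_j\in I_P$ for all $j$. This gives (T2), and it gives (T1) with $\gamma=w\zeta^\nu$.

By Lemma~\ref{lem:transport}, the determinants for $Z_N$ are $\pm n/N$ times those for $Z_n$. One of them is nonzero by Proposition~\ref{prop:nonzero}, and Theorem~\ref{thm:obstruction} applies. \qed

\section{Discussion}\label{sec:discussion}

\subsection{The role of Kleinian singularities}

The hypotheses of the two theorems have a common geometric meaning. For $p>h$, the reduced critical locus is the nilpotent cone, whose singularity in codimension two is the Kleinian singularity of type $\g$ \cite{Slodowy}. For $\mathfrak{sl}_N$ with $N=ap+r>p$, the singularities in codimension two have types $A_{r-1}$ and $A_{p-r-1}$ \cite{KP}. In both settings, we have shown that classical freeness fails as soon as the Higgs branch has a Kleinian slice of rank at least three.

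\subsection{The remaining cases}

The classification is not complete. For $p>h$, the algebra $\mathfrak{sl}_2$ is classically free \cite{AD1}, and $\mathfrak{sl}_3$ is not when $p=4$ \cite{AD2}. This leaves $\mathfrak{sl}_3$ with $p\ge5$, which our argument does not reach, because Lemma~\ref{lem:Levi} has no analogue in rank two.

For $\mathfrak{sl}_N$ with $N\ge4$, Theorem~\ref{thm:B} and \cite{AD2} leave only $p=2$, $p=3$, and $p=5$ with $N\equiv\pm2\pmod5$. We have not treated types D and E with $p<h$. Our results also do not decide classical freeness of the principal $W$-algebras, whose associated varieties are points.

\subsection{The index proposal}

The identification of $R_P$ with the $C_2$-algebra is unaffected, as is its characterization by first jet syzygies in \cite{Kang}. What fails is the passage from $R_P$ to the full operator count: the kernel of the map~\eqref{eq:comparison} consists of relations that involve derivatives and do not follow from the Jacobian equations. The generalized arc spaces of \cite{Super} allow such relations, and our theorems show that they are needed for most of the $\mathcal D_p(G)$ theories. Our proof does not locate the first weight in which they appear. Determining that weight, and generators of the kernel as a differential ideal, would give a corrected geometric formula for the index.

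\end{document}
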